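# Hypocoercivity for kinetic reaction networks by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre and Schmeiser proved that a weakly reversible first-order reaction network with kinetic transport and at least one moving species relaxes exponentially on the torus and decays like the heat equation in the whole space. We give a short proof with explicit constants. In each Fourier mode we measure the solution by its largest species norm. A moving species loses norm because its velocities dephase, and the reactions pass this loss to every other species. No coercivity inequality or modified entropy is used. The argument needs no velocity moments, and it also yields the fast reaction limit with strong instead of weak convergence.

## 1. The theorem

### The model

Let $\Omega$ be $\mathbb R^d$ or the torus $\mathbb T^d$ of side $L$. There are $N$ species, and $k_{jl}\ge0$ is the rate of the reaction $l\to j$. Put $K_j=\sum_l k_{lj}$.

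As in [1, Assumption A1], every species can be reached from every species by a path of reactions with positive rates. In particular $K_j>0$; for $N=1$ the assumption means $k_{11}>0$. By the Perron–Frobenius theorem there is a unique vector $\eta$ with
$$\sum_l k_{jl}\eta_l=K_j\eta_j,\qquad \eta_j>0,\qquad \sum_j\eta_j=1 .$$

Each species has a velocity law $M_j$. For a light species it is the centred Gaussian with covariance $\theta_j I$, where $\theta_j\ge1$. For a heavy species it is $\delta_0$, and we set $\theta_j=0$. Species $1$ is light. The system is
$$\partial_t f_j+v\cdot\nabla_x f_j=M_j\sum_l k_{jl}\rho_l-K_jf_j,\qquad \rho_l=\int f_l\,dv,\qquad f(0)=f_I. \tag{1}$$
For a heavy species $f_j=\rho_j\delta_0$, and the transport term vanishes.

Write $F_j=\eta_jM_j$ and $f_j=u_jF_j$. The norm of the Hilbert space $\mathcal H$ of [1] and the $L^1$ norm are
$$\|f\|^2=\sum_j\eta_j\iint|u_j|^2\,dM_j\,dx,\qquad \|f\|_1=\sum_j\eta_j\iint|u_j|\,dM_j\,dx .$$
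Solutions are mild solutions in $\mathcal H$, and may change sign. Let $\rho_I=\sum_j\int f_{I,j}\,dv$. On the torus put $f_\infty=\big(L^{-d}\int\rho_I\,dx\big)F$.

### The constants

Let $\eta_*=\min\eta_j$, $K_*=\min K_j$, $K^*=\max K_j$ and $\mathbf 1=(1,\dots,1)^T$. Define the $N\times N$ matrices
$$q_{jl}=k_{jl}\eta_l/\eta_j,\qquad Q=q-\operatorname{diag}(K_j).$$
Then $\sum_lq_{jl}=K_j$ and $\sum_j\eta_jq_{jl}=\eta_lK_l$, that is, $Q\mathbf 1=0$ and $\eta^TQ=0$.

The matrix $Q+K^*I$ is nonnegative and irreducible. Expanding the exponential shows that, for $t>0$, the matrix $e^{tQ}=e^{-K^*t}e^{t(Q+K^*I)}$ has positive entries. Its rows sum to $1$. Set
$$p=\min_{j,l}(e^{Q})_{jl},\qquad c=\frac{K_1^2e^{-2K_1}}{36},\qquad \lambda=\tfrac12\min\{pc,K_*\}. \tag{2}$$
Both $p$ and $c$ lie in $(0,1]$.

**Theorem.** *Let $f_I\in\mathcal H$.*

**(a)** *If $\Omega=\mathbb T^d$, then for all $t\ge0$*
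$$\|f(t)-f_\infty\|\le 4\eta_*^{-1/2}\,e^{-\lambda\min\{1,\,4\pi^2/L^2\}\,t}\,\|f_I-f_\infty\| .$$

**(b)** *If $\Omega=\mathbb R^d$ and $\|f_I\|_1<\infty$, then for all $t\ge0$*
$$\|f(t)\|^2\le C e^{-2\lambda t}\|f_I\|^2+C(1+t)^{-d/2}\|f_I\|_1^2 ,$$
*where $C$ is computable and independent of $f_I$.*

**(c)** *For either domain, let $f^\varepsilon$ solve (1) with the left side replaced by $\varepsilon^2\partial_tf_j+\varepsilon v\cdot\nabla_xf_j$. Let $\rho_0(t)=e^{tD\Delta}\rho_I$, where $D=\sum_j\eta_j\theta_j/K_j$. Then $f^\varepsilon$ is bounded in $L^\infty(\mathbb R_+;\mathcal H)$, and*
$$\lim_{\varepsilon\to0}\|f^\varepsilon(t)-\rho_0(t)F\|=0\qquad\text{for every }t>0 .$$

Parts (a) and (b) give the main result of [1], namely its Theorems 4 and 5. By dominated convergence, (c) implies the weak-$*$ limit in its Theorem 6.

### Previous proofs

The proof in [1] has three stages.

1. A spectral gap for the reaction operator ("microscopic coercivity") is proved by estimates along reaction paths, following Fellner, Prager and Tang [2].
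2. The modified entropy of Dolbeault, Mouhot and Schmeiser [3], which goes back to Hérau [4], is differentiated. It involves an auxiliary elliptic operator. Three error terms are bounded and then absorbed by choosing a small parameter.
3. The Poincaré or Nash inequality turns the dissipation into a rate.

The simplest alternative I know is the mode-by-mode version of this method, due to Bouin, Dolbeault, Mischler, Mouhot and Schmeiser [5] and sharpened in [6]. It makes the auxiliary operator explicit, but applying it to (1) still requires stages 1 and 2.

For a single species there are also proofs without a modified entropy. Cañizo, Cao, Evans and Yoldaş [7] obtain convergence in total variation on the torus from a Doeblin lower bound in phase space. Cañizo, Mischler and Tassi [8] obtain self-similar asymptotics in the whole space, which are finer than (b), from Wild sums and concentration inequalities. Their statements do not cover networks with nonmoving species.

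### What is new

The contribution is the proof of (a) and (b) in Sections 2 and 3. The three stages above are replaced by a componentwise comparison with the matrix $e^{tQ}$ and one explicit double integral. Beyond well-posedness and the matrix facts just stated, we use only Duhamel's formula, Gronwall's lemma and Plancherel's theorem.

Two improvements follow. The convergence in (c) is strong (Section 4). Also, [1] remarks that the Gaussians can be replaced by centred laws with finite fourth moments. We show that nondegenerate laws need no moments for (a) and (b), and only mean zero and second moments for (c) (Section 5).

Several ingredients are borrowed. Using a positive entry of a stochastic matrix to obtain a contraction is Doeblin's argument. Expanding the square of a transport integral is familiar from velocity averaging. The frequency splitting follows [5]. A related combination of Doeblin bounds and phase cancellation is used by Loher, Mooney and Mouhot [9] for kinetic Aleksandrov estimates.

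## 2. Decay of one Fourier mode

Write $\langle u_l\rangle=\int u_l\,dM_l$. Substitute $f_j=u_jF_j$ in (1) and take the Fourier transform $\int_\Omega e^{-i\xi\cdot x}(\cdot)\,dx$. Each mode solves
$$\partial_tu_j=-(K_j+i\xi\cdot v)u_j+\sum_lq_{jl}\langle u_l\rangle . \tag{3}$$
We study (3) on the space
$$X=\prod_jL^2(M_j;\mathbb C),\qquad \|u\|_X=\max_j\|u_j\|_{L^2(M_j)} .$$
We identify vectors in $\mathbb C^N$ with elements of $X$ that are constant in $v$. The mass of $u$ is $m(u)=\sum_j\eta_j\langle u_j\rangle$.

Let $(E_\xi(t)u)_j=e^{-(K_j+i\xi\cdot v)t}u_j$ and $(Ju)_j=\sum_lq_{jl}\langle u_l\rangle$. Since $J$ is bounded, (3) generates a strongly continuous semigroup $S_\xi(t)$. It satisfies the two Duhamel formulas [10, §III.1]
$$S_\xi(t)=E_\xi(t)+\int_0^tE_\xi(s)JS_\xi(t-s)\,ds=E_\xi(t)+\int_0^tS_\xi(t-s)JE_\xi(s)\,ds . \tag{4}$$

**Proposition.** *Each $S_\xi(t)$ is a contraction on $X$, and*
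$$\|S_\xi(t)u\|_X\le4e^{-\lambda\min\{1,|\xi|^2\}t}\|u\|_X , \tag{5}$$
$$\|S_0(t)u\|_X\le4e^{-\lambda t}\|u\|_X\qquad\text{if }m(u)=0 . \tag{6}$$

*Proof.* Assume $\|u\|_X\le1$. Put $u(t)=S_\xi(t)u$ and $n_j(t)=\|u_j(t)\|_{L^2(M_j)}$. Inequalities between vectors are componentwise.

**Step 1: the maximum principle.** Take norms in the first formula of (4) and use $|\langle u_l\rangle|\le n_l$:
$$n_j(t)\le e^{-K_jt}n_j(0)+\int_0^te^{-K_js}\sum_lq_{jl}\,n_l(t-s)\,ds .$$
The vector $e^{tQ}n(0)$ satisfies the same relation with equality. So $h(t)=\max_j\big(n_j(t)-(e^{tQ}n(0))_j\big)_+$ obeys $h(t)\le K^*\int_0^th(s)\,ds$, and $h=0$ by Gronwall's lemma. Thus
$$n(t)\le e^{tQ}n(0)\le\mathbf 1 . \tag{7}$$
In particular $S_\xi(t)$ is a contraction.

**Step 2: a moving species loses norm.** Fix $j$. By (4), $u_j(1)=e^{-(K_j+i\xi\cdot v)}u_j(0)+w$, where
$$w(v)=\int_0^1e^{-(K_j+i\xi\cdot v)s}g(s)\,ds,\qquad g(s)=\sum_lq_{jl}\langle u_l(1-s)\rangle .$$
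The source $g$ does not depend on $v$, and $|g|\le K_j$ by (7). Let $\widehat M_j(\zeta)=\int e^{-i\zeta\cdot v}\,dM_j$, so that $|\widehat M_j|\le1$. Put
$$B=\int_0^1K_je^{-K_js}\,ds=1-e^{-K_j},\qquad
\omega_j(\xi)=\frac{K_j^2e^{-2K_j}}2\int_0^1\!\!\int_0^1\Big(1-\big|\widehat M_j((s-s')\xi)\big|\Big)\,ds\,ds' .$$
Expanding the square gives
$$\begin{aligned}
\|w\|_{L^2(M_j)}^2&=\int_0^1\!\!\int_0^1e^{-K_j(s+s')}\,\widehat M_j((s-s')\xi)\,g(s)\overline{g(s')}\,ds\,ds'\\
&\le\int_0^1\!\!\int_0^1K_j^2e^{-K_j(s+s')}\big|\widehat M_j((s-s')\xi)\big|\,ds\,ds'\ \le\ B^2-2\omega_j(\xi).
\end{aligned}$$
Since $\sqrt{B^2-2\omega_j}\le B-\omega_j/B\le B-\omega_j$, we obtain
$$n_j(1)\le e^{-K_j}+B-\omega_j(\xi)=1-\omega_j(\xi). \tag{8}$$

For species $1$ we have $\widehat M_1(\zeta)=e^{-\theta_1|\zeta|^2/2}$ with $\theta_1\ge1$. Since $1-e^{-y/2}\ge\frac13\min\{1,y\}$ for $y\ge0$, the integrand in $\omega_1$ is at least $\frac13(s-s')^2\min\{1,|\xi|^2\}$. The integral of $(s-s')^2$ is $\frac16$, so
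$$\max_j\omega_j(\xi)\ge c\min\{1,|\xi|^2\}. \tag{9}$$

**Step 3: the reactions spread the loss.** Apply (7) starting at time $1$. We have $n(1)\le\mathbf 1$, and $e^Q$ is stochastic with all entries at least $p$. Hence (8) and (9) give
$$n(2)\le e^Qn(1)\le\big(1-pc\min\{1,|\xi|^2\}\big)\mathbf 1 .$$
So $S_\xi(2)$ has operator norm at most $e^{-2\lambda\min\{1,|\xi|^2\}}$. Iterate this $\lfloor t/2\rfloor$ times and use contractivity for the remaining time. As $e^{2\lambda}\le e<4$, this proves (5).

**Step 4: the zero mode.** Let $\xi=0$ and $m(u)=0$, and put $r_j(t)=\langle u_j(t)\rangle$. Equation (3) gives
$$r(t)=e^{tQ}r(0),\qquad u_j(t)-r_j(t)=e^{-K_jt}\big(u_j(0)-r_j(0)\big).$$
Since $\eta^TQ=0$, we have $\eta\cdot r(t)=0$ for all $t$. On such vectors $e^Q$ agrees with $e^Q-p\mathbf 1\eta^T$, which has nonnegative entries and row sums $1-p$. Therefore
$$\max_j|r_j(t)|\le e^{-p\lfloor t\rfloor}\le e^{1-pt}.$$
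Subtracting the mean does not increase an $L^2(M_j)$ norm. Hence $\|u(t)\|_X\le e^{1-pt}+e^{-K_*t}\le4e^{-\lambda t}$, which is (6). ∎

## 3. Proof of (a) and (b)

We have $\hat u(t,\xi)=S_\xi(t)\hat u_I(\xi)$. Estimates in $X$ pass to $\mathcal H$ by Plancherel's theorem and
$$\eta_*\|u\|_X^2\le\sum_j\eta_j\|u_j\|_{L^2(M_j)}^2\le\|u\|_X^2 . \tag{10}$$

**The torus.** The difference $f-f_\infty$ solves (1), and its zero mode has mass zero. Apply (6) to that mode. All other modes have $|\xi|\ge2\pi/L$; apply (5) to them. Summing the squares gives (a). ∎

**The whole space.** For $|\xi|>1$, (5) gives $\|\hat u(t,\xi)\|_X\le4e^{-\lambda t}\|\hat u_I(\xi)\|_X$.

For $|\xi|\le1$ we use the second formula in (4), as in the factorization method of [11] and [5]. Since $\langle|\hat u_{I,l}(\xi)|\rangle\le\|f_I\|_1/\eta_*$ for each $l$,
$$\|JE_\xi(s)\hat u_I(\xi)\|_X\le K^*e^{-K_*s}\,\|f_I\|_1/\eta_* .$$
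Insert this and (5) into (4). Because $\lambda|\xi|^2\le K_*/2$, we get
$$\|\hat u(t,\xi)\|_X\le e^{-K_*t}\|\hat u_I(\xi)\|_X+A\,e^{-\lambda|\xi|^2t}\|f_I\|_1,\qquad A=\frac{8K^*}{K_*\eta_*}.$$
Square both bounds, integrate in $\xi$ and use (10):
$$\|f(t)\|^2\le\frac{16}{\eta_*}e^{-2\lambda t}\|f_I\|^2+\frac{2A^2}{(2\pi)^d}\|f_I\|_1^2\int_{|\xi|\le1}e^{-2\lambda|\xi|^2t}\,d\xi .$$
The last integral is at most $\min\{2^d,(\pi/(2\lambda t))^{d/2}\}$. This proves (b). ∎

This completes the proof of the main result of [1]. The next two sections treat the fast reaction limit and general velocity laws.

## 4. Proof of (c)

The Fourier modes of $f^\varepsilon$ are $S_{\varepsilon\xi}(t/\varepsilon^2)\hat u_I(\xi)$. Contractivity and (10) give the uniform bound. Fix $\xi$ and $t>0$, and put
$$a_j=K_j^{-2}\int(\xi\cdot v)^2\,dM_j,\qquad \gamma=\sum_j\eta_jK_ja_j=D|\xi|^2 .$$
We have $m(\hat u_I(\xi))=\hat\rho_I(\xi)$. By Plancherel's theorem and dominated convergence, it suffices to prove that
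$$S_{\varepsilon\xi}(t/\varepsilon^2)u\to e^{-\gamma t}m(u)\mathbf 1\quad\text{in }X,\qquad\text{for each }u\in X . \tag{11}$$
By linearity there are two cases.

**The case $m(u)=0$.** The map $\zeta\mapsto S_\zeta(s)u$ is continuous. Indeed, iterating (4) gives a series whose terms are continuous in $\zeta$, and whose $n$-th term has norm at most $(K^*s)^n\|u\|_X/n!$. For every fixed $s$, contractivity and (6) therefore give
$$\limsup_{\varepsilon\to0}\|S_{\varepsilon\xi}(t/\varepsilon^2)u\|_X\le\lim_{\varepsilon\to0}\|S_{\varepsilon\xi}(s)u\|_X\le4e^{-\lambda s}\|u\|_X .$$
Letting $s\to\infty$ proves (11).

**The case $u=\mathbf 1$.** We construct an approximate eigenvector. This is the perturbed test function method [12], with a resolvent-type test function as in [13].

The matrix $Q$ maps $\eta^\perp$ to itself. By Step 4 it is injective there, hence bijective. Since $\eta\cdot qa=\gamma$, there is a vector $b$ with $Qb=qa-\gamma\mathbf 1$. Define
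$$\phi^\varepsilon_j(v)=\frac{1+\varepsilon^2b_j}{1+i\varepsilon\,\xi\cdot v/K_j}.$$
Then $\phi^\varepsilon\to\mathbf 1$ in $X$. Since $(\xi\cdot v)\phi_j^\varepsilon$ is bounded in $v$, the vector $\phi^\varepsilon$ lies in the domain of the generator $G_\varepsilon$ of $S_{\varepsilon\xi}$.

The identity $\frac1{1+iy}=1-iy-\frac{y^2}{1+iy}$, the condition $\int v\,dM_j=0$ and dominated convergence give
$$\langle\phi_j^\varepsilon\rangle=1+\varepsilon^2(b_j-a_j)+o(\varepsilon^2).$$
Hence, with an error that is constant in $v$,
$$(G_\varepsilon\phi^\varepsilon)_j=-K_j(1+\varepsilon^2b_j)+\sum_lq_{jl}\langle\phi_l^\varepsilon\rangle=\varepsilon^2(Qb-qa)_j+o(\varepsilon^2)=-\varepsilon^2\gamma+o(\varepsilon^2).$$
Integrate the derivative of $s\mapsto e^{-\gamma(t-s)}S_{\varepsilon\xi}(s/\varepsilon^2)\phi^\varepsilon$ over $[0,t]$. By contractivity,
$$\|S_{\varepsilon\xi}(t/\varepsilon^2)\phi^\varepsilon-e^{-\gamma t}\phi^\varepsilon\|_X\le t\,\|\varepsilon^{-2}G_\varepsilon\phi^\varepsilon+\gamma\phi^\varepsilon\|_X\to0 .$$
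Since $\phi^\varepsilon\to\mathbf 1$, this proves (11). ∎

## 5. General velocity laws

**Corollary.** *Let $M_1,\dots,M_N$ be any probability measures on $\mathbb R^d$ satisfying the following condition.*

> **(ND)** *For each unit vector $\nu$ there is a $j$ such that $\nu\cdot v$ is not $M_j$-almost surely constant.*

*Then (a) and (b) hold, with the constant $c$ in (2) replaced by*
$$c=\frac{\beta}{52}\min_jK_j^2e^{-2K_j},\qquad \beta=\min_{|\nu|=1}\max_j\iint\min\{1,|\nu\cdot(v-v')|^2\}\,dM_j(v)\,dM_j(v')>0 .$$
*If the laws are also centred with finite second moments, then (c) holds with $D\Delta$ replaced by $\nabla\cdot\mathsf D\nabla$, where $\mathsf D=\sum_j\eta_jK_j^{-1}\int v\otimes v\,dM_j$.*

*Proof.* Section 4 used only the Proposition, mean zero and second moments; now $\gamma=\xi\cdot\mathsf D\xi$. Sections 2 and 3 used the Gaussian form only for (9). So we need only prove (9).

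The number $\beta$ is positive because it is the minimum of a continuous positive function on the sphere. From $1-|\widehat M_j|\ge\frac12(1-|\widehat M_j|^2)$ and Fubini's theorem,
$$\omega_j(\xi)\ge\frac{K_j^2e^{-2K_j}}4\iint\psi\big(\xi\cdot(v-v')\big)\,dM_j(v)\,dM_j(v'),\qquad \psi(y)=1-\frac{2(1-\cos y)}{y^2},$$
with $\psi(0)=0$.

For $|y|\le1$, Taylor's formula gives $\psi(y)\ge y^2/12-y^4/360\ge y^2/13$. The even function $\psi$ increases on $[0,2\pi]$ and is at least $1-\pi^{-2}$ beyond that interval. Hence $\psi(y)\ge\frac1{13}\min\{1,y^2\}$ for all $y$.

Finally, write $\xi=|\xi|\nu$ and use $\min\{1,|\xi|^2z^2\}\ge\min\{1,|\xi|^2\}\min\{1,z^2\}$ with $z=\nu\cdot(v-v')$. This gives (9). ∎

For centred laws, (ND) is necessary for (a), so it is implicit in the remark of [1]. To see this, suppose it fails. Then all the laws are supported in one hyperplane $\nu^\perp$, and $S_\xi=S_{\xi'}$, where $\xi'$ is the projection of $\xi$ onto $\nu^\perp$. By Dirichlet's approximation theorem, there are nonzero lattice frequencies $\xi$ with $|\xi'|$ arbitrarily small. For each fixed $t$ we have $S_{\xi'}(t)\mathbf 1\to\mathbf 1$ as $\xi'\to0$. This rules out any uniform decay rate.

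## 6. Remarks on the constants and the method

The prefactor in (a) can be brought arbitrarily close to $1$ at the cost of the rate, as in [1]. By (7), Jensen's inequality and $\eta^Te^{tQ}=\eta^T$,
$$\sum_j\eta_jn_j(t)^2\le\sum_j\eta_jn_j(0)^2 .$$
So the evolution is also a contraction on $\mathcal H$. Combine this with (a), using $\min\{1,Ce^{-\mu t}\}\le C^\alpha e^{-\alpha\mu t}$ for $0<\alpha\le1$.

The rate (2) was chosen for brevity, and I do not claim that it improves on the rate in [1]. The proof relies on two features of (1): the coefficients do not depend on $x$, and a reaction forgets the incoming velocity. The method of [3] also applies to models without these features.
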